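\documentclass[11pt]{article}
\usepackage[tbtags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On Hamiltonian systems that describe waves over elliptic
underwater banks: exact solutions and the cusps of fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rays of long waves over an elliptic bank of arbitrary elongation are
expressed through Klein's functions of genus two. The circular bank and the
ridge of Brezhnev and Tsvetkova are the two ends of this family. For the whole
family, ends included, and for every position of the source, we prove that each
branch of each caustic has exactly one cusp. We locate these cusps and find the
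exact number of cusps of the wave front as a function of time.
\end{abstract}

\tableofcontents

\section*{Introduction}

The subject of this paper is the Hamiltonian system
\begin{equation}\label{ham}
\dot x=H_p,\qquad \dot p=-H_x,\qquad H=|p|\sqrt{D(x)},\qquad x,p\in\mathbb R^2,
\end{equation}
with the initial conditions of a point source,
\begin{equation}\label{init}
x|_{t=0}=x^\circ,\qquad p|_{t=0}=(\cos\psi,\sin\psi),\qquad \psi\in S^1 .
\end{equation}
Its trajectories are the characteristics of the equation
$\eta_{tt}=\langle\nabla,D\nabla\rangle\eta$ for long waves in a basin of depth
$D(x)$, the gravity acceleration being set to one. Let $X(\psi,t)$ be the
$x$-component of the solution. For fixed $\psi$ it is a \emph{ray}, and for fixed
$t$ it is the \emph{front} $\gamma_t$. Points where $X_\psi=0$, $t>0$, are called
\emph{focal}; they sweep out the \emph{caustics}. A wave generated near $x^\circ$
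is concentrated near $\gamma_t$, and its asymptotics changes form at the focal
points \cite{DST}. One therefore needs both the rays and the number, type and
position of the focal points.

Brezhnev and Tsvetkova \cite{BT1} integrated \eqref{ham}, \eqref{init} in
elliptic functions for a circular bank and for a straight ridge. The extended
version \cite{BT2} applies these formulas to the wave and Helmholtz equations.
Both bottoms have a continuous symmetry, and in both papers the shape of the
fronts is obtained by plotting. Here we take
\begin{equation}\label{depth}
D(x)=\frac{x_1^2+\eps x_2^2+b}{x_1^2+\eps x_2^2+a},\qquad a>b>0,\quad 0\le\eps\le1 .
\end{equation}
Up to a rotation and a rescaling of $a,b$, this covers every depth
$(Q+b)/(Q+a)$ with a nonzero quadratic form $Q\ge0$. The circular bank is
$\eps=1$ and the ridge is $\eps=0$. For $0<\eps<1$ the bank is elliptic and has
no continuous symmetry.

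We solve the problem for $0<\eps<1$ (Theorem~\ref{th1}). We then determine all
focal singularities of the fronts and caustics for $0\le\eps\le1$ and every
$x^\circ$ (Theorems~\ref{th2} and~\ref{th3}). The last two theorems are the main
result. To our knowledge they are new even for the two bottoms of \cite{BT1,BT2}.

Two lines of earlier work are used. First, by the Maupertuis principle the rays
are orbits in a potential inverse to a quadratic polynomial. The integrability
of such potentials goes back to Braden \cite{Br} and Wojciechowski \cite{Wo}.
See \cite{Al} for their relation to the Neumann problem and \cite[\S4.6]{GT} for
the separation in elliptic coordinates. Thus the separability behind
Theorem~\ref{th1} is known; what we add there is the solution of the ray problem
in physical time. Second, Theorem~\ref{th2} is an analogue of Jacobi's statement
on the four cusps of the conjugate locus on an ellipsoid. Itoh and Kiyohara
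proved that statement \cite{IK1} and extended their analysis to certain Liouville
surfaces and manifolds, including two-sheeted hyperboloids and paraboloids
\cite{IK2,IK3}. From them we take the ideas of comparing a focal point with a
full oscillation of one coordinate and of finding signs from a relation between
periods. We do not use their theorems, which involve sign conditions on the
derivatives of a function defining the metric. Our signs come from a special
splitting of the integrands, and the estimates apply to caustics of all orders
and survive as $\eps\to0$ and $\eps\to1$.

The solutions are given in sect.~\ref{s1}. The fronts and caustics, with an
algorithm for constructing them, are described in sect.~\ref{s2}. The proofs
occupy sect.~\ref{s3}.

\section{Exact analytic solutions}\label{s1}

Put $k=a-b$ and $n=D^{-1/2}$. The rays are the unit-speed geodesics of the metric
$n^2|dx|^2$. For a Euclidean unit vector $e$ at a point $x$, define
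\begin{equation}\label{I}
\begin{aligned}
B_x(e)&=\eps(x_1e_2-x_2e_1)^2+b\,e_1^2+\eps b\,e_2^2,\\
I(x,e)&=n^2B_x(e)-(n^2-1)\big(\eps|x|^2+b+\eps b\big).
\end{aligned}
\end{equation}
We shall see that $I(x,p/|p|)$ is a first integral of \eqref{ham}.

For $\eps>0$ let $c=b/\eps$ and $K=kc$. The elliptic coordinates
$\lambda\ge c\ge\mu\ge b$ are defined by
\begin{equation}\label{ell}
\lambda+\mu=|x|^2+b+c,\qquad \lambda\mu=bc+c\,x_1^2+b\,x_2^2 .
\end{equation}
Their level lines are the confocal conics $x_1^2/(s-b)+x_2^2/(s-c)=1$, which are
ellipses for $s=\lambda$ and hyperbolas for $s=\mu$. The foci
$(\pm\sqrt{c-b},0)$ will be called \emph{umbilics}, to distinguish them from the
focal points. For $\eps=1$ the only umbilic is the origin, and for $\eps=0$
there are none. A circle, as in $\lambda^\circ,\mu^\circ,n^\circ$, marks the value
at the source.

Given a ray, let $h=I/\eps$, and let $\nu>0$ and $-m<0$ be the roots of
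$s^2-hs-K$. The ray is assigned the curve
\begin{equation}\label{curve}
y^2=R(s),\qquad R(s)=4s(s-b)(s-c)(s-\nu)(s+m).
\end{equation}
We call the ray \emph{regular} if $0<\eps<1$ and $\nu\ne b,c$. The curve then has
genus two. If $0<\eps<1$ and $x^\circ$ is not an umbilic, all but finitely many
rays are regular. Let $\sigma(w_1,w_2)$ be Klein's odd sigma-function of
\eqref{curve} for the differentials $ds/y$, $s\,ds/y$, and let
$\zeta_i=\partial_i\ln\sigma$, $\wp_{ij}=-\partial_i\partial_j\ln\sigma$
\cite{BEL}.

\begin{theorem}\label{th1}
For a regular ray, the solution of \eqref{ham}, \eqref{init}, \eqref{depth} is
\begin{equation}\label{sol}
\left\{
\begin{aligned}
x_1^2&=\frac{b^2-b\,\wp_{22}(w)-\wp_{12}(w)}{c-b},\qquad
x_2^2=\frac{\wp_{12}(w)+c\,\wp_{22}(w)-c^2}{c-b},\\
p&=-\frac{\sqrt{D(x^\circ)}}{\wp_{12}(w)}\,\frac{dx}{dz},\qquad
w=(w_1^\circ+z,\;w_2^\circ),
\end{aligned}\right.
\end{equation}
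where $x_1,x_2$ are the square roots that are analytic in $z$ and agree with the
initial data. The real variable $z$ is found from the transcendental equation
\begin{equation}\label{time}
t=Kz+\zeta_2(w)-\zeta_2(w^\circ).
\end{equation}
The constant vector $w^\circ$ is
\begin{equation}\label{w0}
\begin{gathered}
w^\circ=\sum_{i=1}^2\int_\infty^{(s_i,y_i)}\Big(\frac{ds}y,\frac{s\,ds}y\Big),
\qquad s_1=\lambda^\circ,\quad s_2=\mu^\circ,\\
y_i=-2n^\circ s_i\big[(s_i-c)\,x_1^\circ\cos\psi+(s_i-b)\,x_2^\circ\sin\psi\big].
\end{gathered}
\end{equation}
Let $z_-<0<z_+$ be the real zeros of $\sigma(w_1^\circ+z,w_2^\circ)$ nearest to
$0$. Then \eqref{time} is an increasing bijection of $(z_-,z_+)$ onto the
$t$-axis.
\end{theorem}

\begin{remark}
The other rays are limits of regular ones, and their quadratures are elliptic or
elementary. For example, at $\eps=1$ one has $h=\mathfrak h+b-k$, where
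$\mathfrak h=n^2(x_1e_2-x_2e_1)^2$. With $s=\varrho^2+b$ we get
\[
\frac{R(s)}{4(s-b)^2}=(\varrho^2+b)\big[\varrho^2(\varrho^2+a)-\mathfrak h\,(\varrho^2+b)\big],
\]
which is the cubic of \cite{BT1}. Equation \eqref{time} is the genus-two
counterpart of the equation with Weierstrass' $\zeta$-function found there.
\end{remark}

\section{Fronts and caustics. An algorithm}\label{s2}

Now let $0\le\eps\le1$. Denote by $0<t_1(\psi)<t_2(\psi)<\dots$ the times of the
focal points on the ray $\psi$, and by $\Omega_j\subset S^1$ the set on which
$t_j$ exists. The $j$th caustic is the curve $X(\psi,t_j(\psi))$,
$\psi\in\Omega_j$. A singular point of a front or caustic means a zero of its
derivative in $\psi$; self-intersections are not counted.

If $x^\circ$ is not an umbilic, the quadratic form $B_{x^\circ}$ attains its
minimum on the unit circle at exactly two angles, $\psi_*$ and $\psi_*+\pi$. We
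call these angles and their rays \emph{principal}. For $0<\eps<1$ the principal
rays are tangent at the source to the hyperbola $\mu=\mu^\circ$. They are radial
for the circular bank and start parallel to the crest for the ridge.

\begin{theorem}\label{th2}
Let $a>b>0$ and $0\le\eps\le1$. If $x^\circ$ is an umbilic, there are no focal
points. For any other $x^\circ$ and every $j\ge1$ the following holds.
\begin{enumerate}
\item[\rm(a)] The set $\Omega_j$ consists of at most two open arcs. Each arc
contains exactly one principal angle.
\item[\rm(b)] On each arc, $t_j'$ vanishes only at the principal angle, where
$t_j''>0$, and $t_j\to\infty$ at both ends. The corresponding branch of the
caustic goes to infinity at both ends and has exactly one singular point, a
semicubical cusp on the principal ray.
\item[\rm(c)] Let $N(t)$ be the total number of focal points passed by the two
principal rays before time $t$. If $t$ is not a focal time of a principal ray,
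the front $\gamma_t$ has exactly $2N(t)$ singular points, and all of them are
semicubical cusps.
\end{enumerate}
\end{theorem}

So the cusps of the front are born in pairs on the principal rays, and they never
disappear. The next theorem finds the places of birth. Its three cases cover all
non-umbilic sources, after a rotation if $\eps=1$ and up to the symmetries of
$D$.

\begin{theorem}\label{th3}
{\rm(i)} Let $0<\eps<1$ and $\mu^\circ<c$. Take $\nu=\mu^\circ$,
$m=K/\mu^\circ$ in \eqref{curve} and put
\begin{equation}\label{G}
G(\lambda)=\int_\lambda^\infty\frac{s\,ds}{\sqrt{R(s)}},\qquad
G_0=\int_{-m}^0\frac{|s|\,ds}{\sqrt{R(s)}},\qquad T=2\big(G(c)-G_0\big).
\end{equation}
Let $\beta=G(\lambda^\circ)$ for the principal ray on which $\lambda$ initially
increases, and $\beta=2G(c)-G(\lambda^\circ)$ for the other one. The ray carries
a cusp of the $j$th caustic if and only if $jT<\beta$. At this cusp
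\begin{equation}\label{place}
\mu=\mu^\circ,\qquad G(\lambda)=G(c)-\big|G(c)-\beta+jT\big| .
\end{equation}
In particular, caustics exist if and only if $G(\lambda^\circ)<2G_0$.

{\rm(ii)} Let $0<\eps\le1$ and $x^\circ=(-\xi,0)$ with $\xi>\sqrt{c-b}$. Put
\[
\Phi(\xi)=\int_\xi^\infty\sqrt{\frac{r^2+b}{r^2+a}}\,\frac{dr}{r^2+b-c},\qquad
\Phi_0=\int_0^k\frac{\sqrt s\,ds}{(s+c)\sqrt{(s+b)(k-s)}} .
\]
If $\Phi(\xi)\ge\Phi_0$, there are no focal points. Otherwise the caustic has a
single branch, whose cusp $(\xi',0)$, $\xi'>\sqrt{c-b}$, is given by the lens
equation
\begin{equation}\label{lens}
\Phi(\xi)+\Phi(\xi')=\Phi_0 .
\end{equation}
In particular, a front over the circular bank never has more than two cusps.

{\rm(iii)} Let $\eps=0$ and $x^\circ=(-\xi,0)$ with $\xi\ge0$. Let $\mathbf K$,
$\mathbf E$ be the complete elliptic integrals of modulus $\xi/\sqrt{b+\xi^2}$,
and put
\[
\Theta=\frac{2}{\sqrt k}\big((b+\xi^2)\mathbf E+k\mathbf K\big),\qquad
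\ell=2\sqrt{\frac{(a+\xi^2)(b+\xi^2)}k}\;\mathbf E .
\]
For every $j$, the $j$th caustic has two branches. Their cusps
$\big((-1)^{j+1}\xi,\pm j\ell\big)$ are reached at time $j\Theta$. For
$t\notin\Theta\mathbb Z$ the front has exactly $4\lfloor t/\Theta\rfloor$ cusps.
\end{theorem}

\subsection*{Algorithm}

For $0<\eps<1$ and a source off the axes, the theorems give the following way to
construct a front without missing any of its cusps.

\emph{Step} 1. Find $\lambda^\circ,\mu^\circ$ from \eqref{ell} and $\psi_*$ from
$B_{x^\circ}$.

\emph{Step} 2. Evaluate $G(c)$, $G(\lambda^\circ)$ and $G_0$. Theorem~\ref{th3}
gives the cusps of the caustics, and Theorem~\ref{th1} gives the times at which
the principal rays reach them.

\emph{Step} 3. For the given $t$ and each regular $\psi$, take the unique root
$z\in(0,z_+)$ of \eqref{time} and substitute it into \eqref{sol}.

\emph{Step} 4. For each time from Step 2 that precedes $t$, the corresponding
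equation $t_j(\psi)=t$ has exactly one root in its arc on each side of the
principal angle. These roots are all the cusps of $\gamma_t$. The Morse index of
the ray, which is the Maslov index in the asymptotics of \cite{DST,BT2}, equals
$j$ just inside such a pair of roots and $j-1$ just outside.

\section{Proofs}\label{s3}

\subsection{Separation of variables and proof of Theorem \ref{th1}}

We first note that all rays escape. In the parameter $r=\int D\,dt\ge bt/a$ a ray
satisfies $x_{rr}=\frac12\nabla n^2$ and $|x_r|=n$. With $Q=x_1^2+\eps x_2^2$ we
have $n^2=1+k/(Q+b)$, so
\begin{equation}\label{escape}
\tfrac12\big(|x|^2\big)_{rr}=n^2+\tfrac12\langle x,\nabla n^2\rangle
=1+\frac{kb}{(Q+b)^2}\ge1 .
\end{equation}
Hence $|X|$ grows at least linearly in $t$, uniformly in $\psi$, in $\eps$ and in
bounded $x^\circ$.

Let $0<\eps<1$ and $d=\sqrt{c-b}$. Put $x_1=d\cosh u\cos v$,
$x_2=d\sinh u\sin v$. These are local coordinates away from the umbilics, and
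$\lambda=b+d^2\cosh^2u$, $\mu=b+d^2\cos^2v$. By \eqref{ell},
$n^2=1+K/(\lambda\mu)$. Therefore
\[
n^2|dx|^2=(U-V)(du^2+dv^2),\qquad U=F(\lambda),\quad V=F(\mu),\quad
F(s)=s-\frac Ks .
\]
This is a Liouville metric. In the time $\tau$ given by $dt=(U-V)\,d\tau$,
$\tau|_{t=0}=0$, its geodesics satisfy
\begin{equation}\label{sep}
u_{\tau\tau}=\tfrac12U_u,\quad v_{\tau\tau}=-\tfrac12V_v,\qquad
u_\tau^2=U-h,\quad v_\tau^2=h-V .
\end{equation}
The constant here is $h=U\sin^2\theta+V\cos^2\theta$, where $\theta$ is the angle
between the ray and $\partial_u$.

The matrix of $B_x/\eps$ is $(\lambda+\mu)\mathrm{Id}-\mathrm{diag}(b,c)-xx^\top$.
It multiplies the normal $\big(x_1/(\lambda-b),x_2/(\lambda-c)\big)$ to the
ellipse by $\mu$, and its trace is $\lambda+\mu$. So
$B_x(e)=\eps(\mu\cos^2\theta+\lambda\sin^2\theta)$, and substitution into
\eqref{I} gives $I=\eps h$. Thus $I$ is an integral, and by continuity it is one
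for $\eps=0,1$ as well.

Since $F(s)-h=(s-\nu)(s+m)/s$ and $F$ increases for $s>0$, we have
$\mu\le\nu\le\lambda$, and \eqref{sep} yields
\begin{equation}\label{dub}
\lambda^2\lambda_\tau^2=R(\lambda),\qquad \mu^2\mu_\tau^2=R(\mu).
\end{equation}
On a regular ray $\lambda>\mu$, because $\nu=c$ at an umbilic. Put
$\nu_-=\min(\nu,c)$ and $\nu_+=\max(\nu,c)$. The function $\mu(\tau)$, extended
to all real $\tau$, oscillates in $[b,\nu_-]$ with some period $T$. The function
$\lambda(\tau)$ goes from $\infty$ to $\nu_+$ and back on a finite interval
$(\alpha,\beta)$, which corresponds to the whole $t$-axis. We call the zeros of
$u_\tau v_\tau$ \emph{turning points}. There are two cases.
\begin{itemize}
\item If $\nu<c$, then $u_\tau\ne0$. The turning points are those where
$\mu=\nu$, and they follow each other at distance $T$.
\item If $\nu>c$, then $v_\tau\ne0$. There is one turning point, where
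$\lambda=\nu$.
\end{itemize}

By \eqref{dub}, the points $(\lambda,-\lambda\lambda_\tau)$ and
$(\mu,\mu\mu_\tau)$ lie on the curve \eqref{curve}. Differentiating \eqref{ell}
and using $x_\tau=(\lambda-\mu)\,n\,e$, we see that at $\tau=0$ they are the
points in \eqref{w0}. Their Abel image $w$, with base point $\infty$, satisfies
\[
dw_2=-d\tau+d\tau=0,\qquad
dw_1=\Big(\frac1\mu-\frac1\lambda\Big)d\tau=\frac{dt}{\lambda\mu+K}.
\]
We use the classical solution of the Jacobi inversion problem
\cite[\S13.10]{BEL}. If $w$ is the Abel image of two finite points with abscissas
$s_1\ne s_2$, then $\sigma(w)\neq0$, $\wp_{22}(w)=s_1+s_2$ and
$\wp_{12}(w)=-s_1s_2$. On the Abel image of a single point, $\sigma$ vanishes.

The formulas for $x_i^2$ now follow from
\[
d^2x_1^2=(\lambda-b)(\mu-b),\qquad d^2x_2^2=(\lambda-c)(c-\mu).
\]
With $z=w_1-w_1^\circ$ we have $dt=(K-\wp_{12})\,dz=(K+\partial_1\zeta_2)\,dz$,
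which gives \eqref{time}. Conservation of $H$ gives
$p=\sqrt{D(x^\circ)}\,n^2\dot x=\sqrt{D(x^\circ)}\,x_z/(\lambda\mu)$. Finally,
$z$ increases with $t$, and by \eqref{escape} it has finite limits as
$t\to\pm\infty$. In these limits $\lambda\to\infty$, so $\sigma(w)\to0$.
Theorem~\ref{th1} is proved. \qed

\subsection{Jacobi fields and rays without focal points}

Let $0\le\eps\le1$. Write $X_\psi=J\,\mathsf n$, where $\mathsf n$ is the unit
normal to the ray in the metric $n^2|dx|^2$. Then
\begin{equation}\label{jac}
\ddot J+\mathcal KJ=0,\qquad J(0)=0,\quad \dot J(0)=1,
\end{equation}
where $\mathcal K$ is the Gaussian curvature. The zeros of $J$ are simple, and
$J$ depends analytically on $(\eps,x^\circ,\psi)$. Together with \eqref{escape}
this gives the following \emph{continuity principle}.
\begin{quote}
If $t_j$ exists for some $(\eps,x^\circ,\psi)$, then it exists and is smooth for
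all nearby data. Conversely, suppose that along a convergent sequence of data
the $j$th focal points exist and that they, or their times, stay bounded. Then
the limit ray has a $j$th focal point, and it is their limit.
\end{quote}
In particular, a limit of rays without focal points has no focal points.

Let $Y(t)$ be the derivative of $I(x,e)$ under rotation of $e$, evaluated along
the ray. It solves the equation in \eqref{jac}; compare \cite{MT}. Indeed, on the
unit tangent bundle let $\mathsf X$ be the geodesic field, $\mathsf V$ the
rotation field and $\mathsf H=[\mathsf V,\mathsf X]$, so that
$[\mathsf X,\mathsf H]=\mathcal K\mathsf V$. From $\mathsf XI=0$ we get
$\mathsf X^2\mathsf VI=-\mathsf X\mathsf HI=-\mathcal K\,\mathsf VI$.
Constancy of the Wronskian gives
\begin{equation}\label{wr}
Y(t_j)\,\dot J(t_j)=Y(0).
\end{equation}
If $Y(0)=0$ and $Y\not\equiv0$, then $Y$ is proportional to $J$.

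Let $\tilde\lambda\ge\tilde\mu\ge0$ be the eigenvalues of $B_x$. They are
continuous in $(\eps,x)$ and equal $\eps\lambda,\eps\mu$ for $\eps>0$. The
function $\Delta=n^2(\tilde\lambda-\tilde\mu)$ vanishes only at the umbilics, and
\begin{equation}\label{Y}
Y(0)=\Delta(x^\circ)\sin2(\psi-\psi_*).
\end{equation}
For $0<\eps<1$ we also have $\Delta=\eps(U-V)$ and $Y^2=4\eps^2(U-h)(h-V)$.

\begin{lemma}\label{l1}
A ray has no focal points in each of the following cases:
{\rm(a)} $x^\circ$ is an umbilic;
{\rm(b)} $\psi=\psi_*\pm\pi/2$;
{\rm(c)} $\eps=0$ and $I\ge0$.
\end{lemma}

\begin{proof}
(a) By continuity we may assume that $0<\eps<1$ and that the ray does not run
along the axis $x_2=0$. Here $h=F(c)$. While the ray is off this axis,
$\lambda>c>\mu$, so $Y\ne0$ and $\lambda$ increases. At a first return to the
axis we would have $\lambda>c=\mu$, hence $v_\tau=0$. The ray would then be
tangent to the axis, which is itself a geodesic; this is impossible. So $Y(0)=0$
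and $Y\ne0$ for $t>0$, and the same holds for $J$.

(b) By continuity we may assume that $0<\eps<1$ and that $x^\circ$ is off the
axes. Then $\nu=\lambda^\circ>c$, and the source is the only turning point. Again
$Y$ vanishes only at $t=0$.

(c) For $\eps=0$ we have $I=b(1-n^2e_2^2)$ and $Y=-2bn^2e_1e_2$. If $e_2=0$, use
(b). Otherwise $ne_2$ is a nonzero constant and $n^2e_1^2=n^2-1+I/b>0$. So $Y$
never vanishes, and Sturm's separation theorem applies.
\end{proof}

\subsection{The derivative of the focal time}

In this and the next subsection the ray is regular and $Y(0)\ne0$. Then $h$ can
replace $\psi$ as a local parameter, since $h_\psi=Y(0)/\eps$. For a rational
function $f$ put
\[
L[f](\tau)=\int_0^\tau\big(f(\lambda)-f(\mu)\big)\,d\tau .
\]
A pole of $f$ at $s=\nu$ produces poles of the integrand at the turning points.
The coordinate that turns is even about such a point, so the residues vanish.
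All integrals in $\tau$ are taken with small complex detours around these poles.
They are real and do not depend on the detours.

Let $\phi(s)=1/(F(s)-h)$. Then
\begin{equation}\label{pos}
\phi(\lambda)-\phi(\mu)=\frac{U-V}{(U-h)(h-V)}>0 .
\end{equation}

\begin{lemma}\label{l2}
The focal points are the positive zeros of $L[\phi]$. The $j$th of them, $\tau_j$,
is preceded by exactly $j$ turning points with $\tau>0$. At this point
\begin{equation}\label{dt}
\frac{dt_j}{dh}=-\frac32\,(U-h)(h-V)\,L[\phi^2].
\end{equation}
\end{lemma}

\begin{proof}
Put $A_1=\int_0^\tau\phi(\lambda)\,d\tau$ and $A_2=\int_0^\tau\phi(\mu)\,d\tau$.
Differentiating \eqref{sep} in $h$ at fixed $\tau$, we get
$(u_h/u_\tau)_\tau=-\phi(\lambda)/2$ and $(v_h/v_\tau)_\tau=-\phi(\mu)/2$. Since
$u_h=v_h=0$ at $\tau=0$,
\begin{equation}\label{var}
u_h=-\tfrac12u_\tau A_1,\qquad v_h=-\tfrac12v_\tau A_2,\qquad
u_\tau v_h-v_\tau u_h=\tfrac12u_\tau v_\tau L[\phi].
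\end{equation}
By \eqref{wr} a turning point is not focal, so the first claim follows. By
\eqref{pos}, $L[\phi]$ increases from $0$ to $+\infty$ before the first turning
point, and from $-\infty$ to $+\infty$ between consecutive ones. After the last
one it increases from $-\infty$. This proves the second claim.

By \eqref{var},
$\partial_h\big(\phi(\lambda)\big)=\phi(\lambda)^2-\frac12A_1\,\partial_\tau\big(\phi(\lambda)\big)$.
Integration by parts gives
\[
\partial_hA_1=\tfrac32\int_0^\tau\phi(\lambda)^2\,d\tau-\tfrac12\phi(\lambda)A_1 ,
\]
and the same formula holds for $A_2$ with $\mu$ in place of $\lambda$. At a focal
point $A_1=A_2$. Differentiating the identity $L[\phi](\tau_j)=0$, we obtain
\[
\frac{d\tau_j}{dh}-\frac{A_1}2=-\frac32\,\frac{L[\phi^2]}{\phi(\lambda)-\phi(\mu)} .
\]
Along the caustic, $du/dh=u_\tau(d\tau_j/dh-A_1/2)$. Since $X_\psi=0$ there, the
same derivative equals $\dot u\,dt_j/dh$, where $\dot u=u_\tau/(U-V)\ne0$. Now
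\eqref{pos} gives \eqref{dt}.
\end{proof}

\subsection{The sign of the integrals}

We split $\phi$ and $\phi^2$ by means of the functions
\begin{align*}
f_1&=\frac{\nu(s+m)}{(\nu+m)(s-\nu)},& f_2&=\frac{s}{s-\nu}\,f_1,\\
g_1&=\frac{m(\nu-s)}{(\nu+m)(s+m)},& g_2&=\frac{m}{s+m}\,g_1 .
\end{align*}
Partial fractions give
\begin{equation}\label{split}
\begin{aligned}
(\nu+m)\,\phi&=f_1+g_1+\frac{m-\nu}{\nu+m},\\
(\nu+m)^2\phi^2&=f_2+g_2+(m-2\nu)\,\phi-\frac{\nu}{\nu+m}.
\end{aligned}
\end{equation}
Note that $L[1]=0$. The signs of the $f_i$ are as follows:
\begin{equation}\label{signs}
\begin{array}{c|ccc}
 & -m<s<0 & 0<s<\nu & s>\nu\\ \hline
f_1 & - & - & +\\
f_2 & - & + & +
\end{array}
\end{equation}

The $g_i$ are handled pointwise. We have $g_1(\mu)\ge0$ and $\lambda>\mu$, so
\[
g_1(\mu)-g_1(\lambda)=\frac{m(\lambda-\mu)}{(\lambda+m)(\mu+m)},\qquad
g_2(\mu)-g_2(\lambda)\ge\frac m{\lambda+m}\big(g_1(\mu)-g_1(\lambda)\big).
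\]
Since $(\lambda-\mu)\,d\tau=D\,dt$, it follows that
\begin{equation}\label{g}
-L[g_i]\ge\int_0^t\Big(\frac m{\lambda+m}\Big)^{i}\frac{D\,dt}{\mu+m}>0,\qquad i=1,2 .
\end{equation}

For the $f_i$ we need a relation between periods. For $f=1,f_1,f_2$,
\begin{equation}\label{per}
\int_\alpha^\beta f(\lambda)\,d\tau-\int_0^Tf(\mu)\,d\tau
=2\int_{-m}^0f(s)\,\frac{|s|\,ds}{\sqrt{R(s)}} .
\end{equation}
To prove it, cut the $s$-plane along $[-m,0]$, $[b,\nu_-]$ and $[\nu_+,\infty)$.
Take the branch of $y$ that is positive on the upper side of the last cut. It is
then negative on the upper side of the middle cut and positive on the upper side
of the first one. The function $fs/y$ is holomorphic off the cuts and is
$O(|s|^{-3/2})$ at infinity. Hence its integrals around the three cuts, taken in
the same sense, add up to zero. By \eqref{dub}, the two integrals on the left of
\eqref{per} are, with the signs shown, the loop integrals around the last two
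cuts; a detour in $\tau$ becomes a circle around $s=\nu$. The loop around the
first cut gives $2\int_{-m}^0fs\,ds/\sqrt R$, which proves \eqref{per}.

\begin{lemma}\label{l3}
At the $j$th focal point, $\tau_j>jT$, the function $\mu$ stays below $\nu$ on
$[jT,\tau_j]$, and
\begin{align}
\int_{jT}^{\tau_j}|f_1(\mu)|\,d\tau&>-L[g_1],\label{e1}\\
-(\nu+m)^2L[\phi^2]&>\int_{jT}^{\tau_j}f_2(\mu)\,d\tau-L[g_2].\label{e2}
\end{align}
\end{lemma}

\begin{proof}
By the periodicity of $\mu$,
\begin{equation}\label{E}
\begin{gathered}
L[f_i](\tau_j)=-E_i-\int_{jT}^{\tau_j}f_i(\mu)\,d\tau,\\
E_i=j\int_0^Tf_i(\mu)\,d\tau-\int_0^{\tau_j}f_i(\lambda)\,d\tau .
\end{gathered}
\end{equation}
The function $f_i(\mu)$ has no poles between $jT$ and $\tau_j$. For $\nu>c$ it
has no poles at all. For $\nu<c$, both $jT$ and $\tau_j$ lie between its $j$th
and $(j+1)$st positive poles.

We claim that $E_i>0$. The function $f_i(\lambda)$ has no poles on $(\alpha,0]$
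and $[\tau_j,\beta)$, because its only possible pole lies in $(0,\tau_j)$ by
Lemma~\ref{l2}. It is positive on these intervals. The right-hand side of
\eqref{per} is negative by \eqref{signs}. Therefore
\[
\int_0^{\tau_j}f_i(\lambda)\,d\tau<\int_\alpha^\beta f_i(\lambda)\,d\tau
<\int_0^Tf_i(\mu)\,d\tau .
\]
This proves the claim for $j=1$. If $j>1$, then $\nu<c$. In that case
$f_i(\lambda)$ is positive and has no poles, so all three integrals are positive
and the claim follows again.

Now $L[\phi](\tau_j)=0$, so \eqref{split} and \eqref{E} give
\[
-\int_{jT}^{\tau_j}f_1(\mu)\,d\tau=E_1-L[g_1]>0 .
\]
Since $f_1(\mu)<0$, this forces $\tau_j>jT$ and proves \eqref{e1}. The second
line of \eqref{split} gives $(\nu+m)^2L[\phi^2]=L[f_2]+L[g_2]$. Together with
\eqref{E} and $E_2>0$, this is \eqref{e2}.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

We rewrite the estimates in a form that makes sense for all $0\le\eps\le1$. Put
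\[
S=\sqrt{I^2+4\eps kb},\qquad \tilde m=\frac{S-I}2,\qquad
W_i=\int_0^{t_j}\Big(\frac{\tilde m}{\tilde\lambda+\tilde m}\Big)^{i}
\frac{D\,dt}{\tilde\mu+\tilde m}.
\]
For $\eps>0$ we have $S=\eps(\nu+m)$ and $\tilde m=\eps m$, and \eqref{g} reads
$-L[g_i]\ge\eps W_i$. By Lemma~\ref{l1}(c), a ray with a focal point has $\eps>0$
or $I<0$, so $\tilde m>0$. Thus $S$, $W_1$ and $W_2$ are positive and continuous
in $(\eps,x^\circ,\psi)$ wherever $t_j$ exists.

\begin{lemma}\label{l4}
Let $0\le\eps\le1$, and let $x^\circ$ not be an umbilic. Wherever $t_j$ exists,
\begin{equation}\label{in1}
Y(0)\,t_j'(\psi)\ge\frac{3W_2}{8S^2}\,Y(0)^2\,Y(t_j)^2 .
\end{equation}
At a principal angle in $\Omega_j$ we have $t_j'=0$ and
\begin{equation}\label{in2}
t_j''\ge\frac{3W_1}{S}\,\Delta(x^\circ)\,\Delta\big(X(\psi,t_j)\big).
\end{equation}
\end{lemma}

\begin{proof}
Both sides of each inequality are continuous in the data, and the principal
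angles depend continuously on $(\eps,x^\circ)$. So it is enough to treat a dense
set of data.

For \eqref{in1}, take a regular ray with $Y(0)\ne0$. By \eqref{e2} and
\eqref{signs}, $-L[\phi^2]\ge\eps^3W_2/S^2$. Substitute this into \eqref{dt}, and
use $h_\psi=Y(0)/\eps$ and $(U-h)(h-V)=Y^2/(4\eps^2)$. This gives \eqref{in1}.
Since $Y(0)$ changes sign at a principal angle, $t_j'$ vanishes there.

For \eqref{in2}, let $0<\eps<1$ and $b<\mu^\circ<c$. A principal ray is then
regular with $\nu=\mu^\circ$, and $J$ is proportional to $u_\tau v_\tau$. So its
focal points are
\begin{equation}\label{princ}
\tau_j=jT,\qquad jT<\beta,
\end{equation}
and $V=h$ at each of them.

Consider the ray whose angle differs from the principal one by a small
$\delta\ne0$. The difference $\tau_j-jT$ is smooth in $\delta$. It vanishes at
$\delta=0$ and is positive nearby by Lemma~\ref{l3}. Hence it is $O(\delta^2)$.
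By periodicity,
\[
|v_\tau(jT)|=|v_\tau(0)|=\sqrt{U^\circ-V^\circ}\,|\sin\delta|,
\]
and $v_{\tau\tau}$ is bounded. So on $[jT,\tau_j]$ we have
$h-V=v_\tau(0)^2(1+O(\delta))$ and $\mu=\nu+o(1)$. Moreover,
\[
f_2(\mu)=\frac{\mu}{\nu-\mu}\,|f_1(\mu)|=\frac{\mu+m}{h-V}\,|f_1(\mu)| .
\]
Now \eqref{dt}, \eqref{e2} and \eqref{e1} give
\[
\frac{dt_j}{dh}\ge\frac32\,(1+o(1))\,\frac{U-h}{\nu+m}\,\big(-L[g_1]\big)
\ge\frac32\,(1+o(1))\,\frac{\eps^2(U-h)\,W_1}{S},
\]
where $U$ is taken at the focal point. Multiply by
$h_\psi/\delta\to2\Delta(x^\circ)/\eps$ and let $\delta\to0$. Since
$\eps(U-h)\to\Delta(X)$, we obtain \eqref{in2}.
\end{proof}

The case of an umbilic source is Lemma~\ref{l1}(a). Let $x^\circ$ be any other
point. By Lemma~\ref{l1}(b), the open set $\Omega_j$ lies in the two open
half-circles centred at the principal angles. On these half-circles $Y(0)$
vanishes only at the centres, by \eqref{Y}. At their other points \eqref{wr} and
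\eqref{in1} show that $t_j'\ne0$. By the continuity principle, $t_j\to\infty$ at
the ends of each component of $\Omega_j$. So each component contains a minimum of
$t_j$, and this minimum must be a principal angle. This proves (a).

A focal point is never an umbilic. Otherwise the reversed ray from that umbilic
would have a focal point at $x^\circ$, contrary to Lemma~\ref{l1}(a). Thus
\eqref{in2} gives $t_j''>0$ at the principal angle. The ends of the branch go to
infinity by \eqref{escape}.

It remains to identify the singularities. Suppose a plane curve has velocity
$\chi(\psi)\mathsf e(\psi)$, where $\chi$ has a simple zero at which $\mathsf e$
and $\mathsf e'$ are independent. Then the curve has a semicubical cusp there.
For the caustic, $\chi=t_j'$ and $\mathsf e=\dot X$, and at the principal angle
$\mathsf e'=\dot J\,\mathsf n\ne0$. This proves (b).

For the front, $\chi=J$ and $\mathsf e=\mathsf n$. At a focal point
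$\mathsf e'=-\dot J\dot X\ne0$ and $J_\psi=-\dot J\,t_j'$, and the latter is
nonzero off the principal rays. By (b), the equation $t_j(\psi)=t$ has two roots
on an arc if $t$ exceeds the minimum of $t_j$ on that arc, and none if $t$ is
smaller. Summing over all arcs and all $j$ gives (c). \qed

\subsection{Proof of Theorem \ref{th3}}

By Theorem~\ref{th2}, we only have to find the focal points of the principal
rays.

(i) Let $b<\mu^\circ<c$. Formula \eqref{per} with $f=1$ shows that the period of
$\mu$ is the number $T$ in \eqref{G}. By \eqref{dub}, the right endpoint of the
interval $(\alpha,\beta)$ has the value stated in the theorem. Also $\lambda=c$
at $\tau=\beta-G(c)$, and
\[
G(\lambda(\tau))=G(c)-|G(c)-\beta+\tau| .
\]
So \eqref{princ} gives the condition $jT<\beta$ and formula \eqref{place}. For
$j=1$ and the larger $\beta$, the condition is $G(\lambda^\circ)<2G_0$. Note also
that $x_1$ changes sign from each of the points $\tau=jT$ to the next.

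As $\mu^\circ\to b$, the quantities $T$ and $\beta$ have finite positive limits,
given by the same formulas. The $j$th cusps exist and stay bounded exactly when
$\beta-jT$ has a positive limit. The continuity principle thus settles the case
$\mu^\circ=b$.

(ii) Approximate $(\eps,x^\circ)$ by data from (i) with $\mu^\circ>b$. In the
limit
\[
\nu=c,\qquad m=k,\qquad R=4s(s-b)(s-c)^2(s+k),\qquad \lambda^\circ=b+\xi^2>c .
\]
The substitutions $s=b+r^2$ and $s\to-s$ show that $G(b+\xi^2)\to\Phi(\xi)$,
locally uniformly in $\xi>\sqrt{c-b}$, and that $2G_0\to\Phi_0$. By Fatou's lemma
$G(c)\to\infty$. Hence eventually $G(\lambda^\circ)<T$ and $2G(c)<2T$, so only
the first focal point of the incoming principal ray can exist. It lies in the
half-plane $x_1>0$, and \eqref{place} becomes
\[
G(\lambda)+G(\lambda^\circ)=2G_0 .
\]
The function $\Phi$ decreases from $\infty$ to $0$ on $(\sqrt{c-b},\infty)$. So
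these focal points exist and stay bounded exactly when $\Phi(\xi)<\Phi_0$, and
then they tend to the point given by \eqref{lens}. It remains to apply the
continuity principle.

(iii) Let $\xi>0$. On a principal ray $n|e_2|=n^\circ$, so $x_1$ oscillates
between $-\xi$ and $\xi$. The field $Y=-2bn^2e_1e_2$ is proportional to $J$ and
vanishes exactly at $x_1=\pm\xi$. We have
\[
n^2e_1^2=n^2-(n^\circ)^2=\frac{k(\xi^2-x_1^2)}{(b+\xi^2)(b+x_1^2)} .
\]
The time and the distance along the crest between two consecutive focal points
are therefore
\[
\int_{-\xi}^{\xi}\frac{n^2\,dx_1}{\sqrt{n^2-(n^\circ)^2}}=\Theta,\qquad
\int_{-\xi}^{\xi}\frac{n^\circ\,dx_1}{\sqrt{n^2-(n^\circ)^2}}=\ell ;
\]
both integrals are evaluated by the substitution $x_1=\xi\cos\vartheta$. The case
$\xi=0$ follows by continuity. Finally $N(t)=2\lfloor t/\Theta\rfloor$, and
Theorem~\ref{th2}(c) gives the number of cusps of the front. \qed

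\end{document}
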